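\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp Vanishing Theorems]{Sharp Vanishing Theorems for Quantized Singular Liouville Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which coefficients $H$ allow non-simple blowup for $\Delta u+|x|^{2N}He^u=0$. For $N\ge 2$ we prove the Laplacian vanishing theorem of Wei and Zhang with its optimal rate, and for $N=1$ we find the identity that replaces it. When the coefficient varies along the sequence, these are the only restrictions on its limit. When it is fixed, we obtain for every $N$ a necessary and sufficient condition involving $\Delta^q\log H(0)$, $q\le N/2$. An explicit example shows that the gradient and Hessian vanishing theorems in the literature do not hold as stated, and our proofs do not use them.
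\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the equation
\begin{equation}\label{main}
\Delta u+|x|^{2N}H(x)e^{u}=0
\end{equation}
near the origin of $\mathbb R^2=\mathbb C$, with $N$ a positive integer and $H>0$. We write $\partial=\frac12(\partial_1-i\partial_2)$. Consider solutions of
\begin{equation}\label{eq-k}
\Delta u_k+|x|^{2N}H_k(x)e^{u_k}=0\quad\mbox{in }B_\tau
\end{equation}
which satisfy, with $\tau$ and $C$ independent of $k$,
\begin{equation}\label{ass-1}
\left\{\begin{array}{l}
\|H_k\|_{C^3(\bar B_\tau)}\le C,\qquad 1/C\le H_k\le C,\\[3pt]
\int_{B_\tau}|x|^{2N}H_ke^{u_k}\le C,\\[3pt]
|u_k(x)-u_k(y)|\le C\quad\mbox{for }x,y\in\partial B_\tau,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{ass-2}
\max_Ku_k\le C(K)\quad\mbox{for each compact }K\subset\bar B_\tau\setminus\{0\}.
\end{equation}
We call $\{u_k\}$ a \emph{non-simple blowup sequence} if, in addition,
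\begin{equation}\label{non-simple}
\max_{x\in\bar B_\tau}\big(u_k(x)+2(N+1)\log|x|\big)\to\infty .
\end{equation}
This is the setting of Wei and Zhang \cite{wz-jems}.\footnote{The weight $|x|^{2N}$ is missing from the mass bound in the arXiv version of \cite{wz-jems}. It is clearly intended, since by Theorem B below the hypotheses are empty without it. If (\ref{ass-2}) is known only inside $B_\tau$, one decreases $\tau$.} Along a subsequence, such solutions form $N+1$ bubbles near the points $p_ke^{2\pi il/(N+1)}$, for some $p_k\to0$ (see \cite{kuo-lin,bt} and Section 2). We put
$$\delta_k=|p_k|,\qquad h_k=H_ke^{\phi_k},$$
where $\phi_k$ is the harmonic function in $B_\tau$ such that $\phi_k(0)=0$ and $u_k-\phi_k$ is constant on $\partial B_\tau$. Our first result is the following.

\begin{thm}\label{thm-rate}
For a non-simple blowup sequence the following hold along a subsequence.
\begin{enumerate}
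\item[(i)] If $N\ge2$, then $|\Delta\log H_k(0)|\le C\delta_k$.
\item[(ii)] If $N\ge3$ and $H_k$ is bounded in $C^4$, then $|\Delta\log H_k(0)|\le C\delta_k^2$.
\item[(iii)] If $N=1$, then
$$\Delta\log H_k(0)+4\,\frac{p_k^2}{|p_k|^2}\,\frac{\partial^2h_k(0)}{h_k(0)}\to0 .$$
\end{enumerate}
The rates in (i) and (ii) are attained for each $N$ in the stated range. For $N=2$ in (i) and for all $N\ge3$ in (ii), they are attained by coefficients converging in $C^\infty$.
\end{thm}

This should be compared with the main statement of \cite{wz-jems}:

\medskip
\emph{Theorem A (as stated in \cite{wz-jems}): For $N\ge1$, every non-simple blowup sequence has a subsequence with $\Delta\log H_k(0)\to0$.}
\medskip

The earlier rate for $N\ge2$, from \cite{wz-adv}, is $O(\delta_k)+O(\delta_k^{-2}\mu_ke^{-\mu_k})$, where $\mu_k$ is the height of the rescaled bubbles. It gives no information if $\mu_k$ grows slowly. Theorem \ref{thm-rate} needs no relation between $\mu_k$ and $\delta_k$. For $N=1$, D'Aprile, Wei and Zhang \cite{dwz-sharp} recently observed that Theorem A requires an extra hypothesis. Part (iii) is what holds without one.

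If the coefficient does not depend on $k$, the vanishing of the Laplacian is the first of $\lfloor N/2\rfloor$ conditions, which together characterize non-simple blowup.

\begin{thm}\label{thm-fixed}
Let $N\ge1$ and let $H\in C^\infty(\bar B_\tau)$ be positive. A non-simple blowup sequence with $H_k\equiv H$ exists if and only if, for every integer $1\le q\le N/2$,
\begin{equation}\label{Pq}
\partial^a\bar\partial^b\log H(0)=0\ \mbox{ for all }1\le b<a\le q
\quad\Longrightarrow\quad\Delta^q\log H(0)=0 .
\end{equation}
\end{thm}

Thus there is no condition for $N=1$, and for $N=2,3$ the condition is $\Delta\log H(0)=0$. For $N=4,5$ one also needs $\Delta^2\log H(0)=0$ unless $\nabla\Delta\log H(0)\ne0$. The coefficient $H=\exp(|x|^{2q})$ allows non-simple blowup exactly when $2q>N$.

If the coefficient may depend on $k$, nothing beyond Theorem \ref{thm-rate} survives in the limit.

\begin{thm}\label{thm-limit}
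Let $h\in C^\infty(\bar B_\tau)$ be positive. A non-simple blowup sequence with $h_k\to h$ in $C^2_{loc}(B_\tau)$ exists if and only if
$$\Delta\log h(0)=0\quad(N\ge2),\qquad\quad|\Delta\log h(0)|=\frac{4|\partial^2h(0)|}{h(0)}\quad(N=1).$$
In that case one can take $u_k$ constant on $\partial B_\tau$ and $H_k=h_k\to h$ in $C^\infty(\bar B_\tau)$.
\end{thm}

A sign condition restores vanishing of high order for varying coefficients.

\begin{thm}\label{thm-sign}
Let $N\ge2$ and let $\{u_k\}$ be a non-simple blowup sequence. Suppose that $H_k$ is bounded in $C^{N+1}$ and that $\Delta\log H_k$ does not change sign in a fixed neighborhood of $0$. Then along a subsequence
$$|D^\alpha\Delta\log H_k(0)|\le C\delta_k^{N-1-|\alpha|},\qquad|\alpha|\le N-2 .$$
\end{thm}

Theorem \ref{thm-limit} disagrees with some statements in the literature. It is asserted in \cite{wz-plms} that $\nabla\log h_k(0)\to0$. It is asserted in \cite{dwz-high} that $D^2\log h_k(0)\to0$, and that all derivatives of order at most $2^M+1$ tend to zero if $N\ge2^{M+1}$. These assertions can be tested on explicit solutions. For $n=N+1$, $0<|a|<1$ and $\delta\to0$ let
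\begin{equation}\label{example}
u(x)=\log\frac{8n^2\delta^{2n+2}|1-ax|^{2N}}{\big(\delta^{2n+2}|1-ax|^{2n}+|x^n-\delta^n(1-ax)^n|^2\big)^2}.
\end{equation}
These functions form a non-simple blowup sequence in $B_1$ with $H_k\equiv1$, and $\log h_k\to2N\log|1-ax|$. Neither the gradient nor the Hessian of this limit vanishes at $0$. The proof of Theorem A in \cite{wz-jems} passes through the gradient assertion, so we use no estimate from \cite{wz-adv,wz-plms,wz-jems,dwz-high}.

The closest existence results concern the Dirichlet problem. Non-simple solutions are constructed in \cite{dwz-constr} for $N=1$ and a special class of fixed coefficients, and in \cite{dwz-sharp} for odd $N$ and certain varying ones. The case $N=1$ with a nondegenerate critical point of $H$ is treated in \cite{dwz-second}. The question of how many derivatives of a varying coefficient must vanish is raised in \cite{dwz-sharp}, and Theorem \ref{thm-limit} answers it. In Theorem \ref{thm-fixed} the boundary values are subject only to (\ref{ass-1}). For the Dirichlet problem with fixed $H$, condition (\ref{Pq}) is necessary, but we do not claim that it is sufficient.

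The proof of the vanishing results has three ingredients. A conformal change of variable removes the harmonic Taylor terms of $\log h_k$ of degree at most $N$. The Pohozaev identities of the fields $z\partial$ and $z^{N+2}\partial$ are combined so that the unknown total mass drops out. Finally, the solution is compared with its own rotation by $2\pi/(N+1)$. Several of the tools are borrowed. The symmetrized form of the Pohozaev identity is the one used in the weak vorticity formulation of the Euler equation \cite{schochet}, and its moment version is analogous to the loop equations of random matrix theory. For $N=1$, Pohozaev identities with a singular field appear in \cite{dwz-high,dwz-second}. The last step in Section 4 adapts the argument for local uniqueness of bubbling solutions \cite{bjly}.

Section 2 recalls the blowup profile and chooses the coordinate. Section 3 contains the Pohozaev identities and the decay estimates, and Section 4 the comparison with the rotated solution. The estimates of Theorem \ref{thm-rate} are proved in Section 5 and the higher order conditions in Section 6. All existence and sharpness statements are proved in Section 7. The appendix verifies (\ref{example}).

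\medskip
{\bf Notation:} $B(x,r)$ is the disk with center $x$ and radius $r$, and $B_r=B(0,r)$. The Dirac mass at $x$ is $\boldsymbol\delta_x$. Constants $C$ do not depend on $k$. Throughout,
$$n=N+1,\qquad\omega=e^{2\pi i/n},\qquad c_{ab}(f)=\frac{\partial^a\bar\partial^bf(0)}{a!\,b!},$$
and the indices $l,l'$ run over the integers modulo $n$.

\section{Preliminary discussions}
Set $\rho_k=\frac1{8\pi}|x|^{2N}H_ke^{u_k}$. The only fact about non-simple blowup that we quote is due to Kuo--Lin \cite{kuo-lin} and Bartolucci--Tarantello \cite{bt}.

\medskip
\emph{Theorem B: Along a subsequence of a non-simple blowup sequence, $\rho_k\rightharpoonup n\boldsymbol\delta_0$ on $\bar B_\tau$, and there are points $0\ne p_k\to0$ such that $|p_k|^2\rho_k(p_ky)\rightharpoonup\sum_l\boldsymbol\delta_{\omega^l}$ on $\mathbb C$. Moreover $u_k(p_ky)+2n\log|p_k|\to-\infty$ locally uniformly away from the points $\omega^l$.}
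\medskip

These properties determine $\delta_k$ up to a factor $1+o(1)$. We shall also use a standard consequence of degree theory:

\medskip
(D) \emph{If $A$ is a homeomorphism of $\mathbb R^j$ with $A(a_\infty)=0$, and continuous maps $A_k$ converge to $A$ uniformly near $a_\infty$, then for large $k$ there are zeros of $A_k$ tending to $a_\infty$.}
\medskip

Fix an integer $d$ with $2\le d\le n$ such that $H_k$ is bounded in $C^d$. For a holomorphic map $\Phi(z)=z+O(z^2)$ and a real function $f$ put
$$f^\Phi=f\circ\Phi+2\log|\Phi'|-2(n+1)\log|\Phi(z)/z| .$$

\begin{lem}\label{lem-coord}
Along a subsequence there are $r>0$ and convergent polynomials $\Phi_k=z+O(z^2)$ of degree at most $d$, mapping $B_{2r}$ univalently into $B_{\tau/2}$, such that $\tilde\rho_k=|\Phi_k'|^2\rho_k\circ\Phi_k$ satisfies
\begin{equation}\label{rep}
\log\frac{\tilde\rho_k(z)}{|z|^{2N}}=\mathrm{const}+\psi_k(z)-4\int_{B_r}\log|z-x|\,\tilde\rho_k(x)dx\quad\mbox{in }\bar B_r .
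\end{equation}
Here $\psi_k-(\log h_k)^{\Phi_k}$ is harmonic in $B_r$ and tends to $0$ in $C^1(\bar B_r)$, and
\begin{equation}\label{normal}
c_{j0}(\psi_k)=0,\qquad1\le j<d .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-coord}:}
The harmonic functions $\phi_k$ are bounded, so we may assume that $\log h_k\to f$ in $C^{d-1}_{loc}(B_\tau)$. For $a\in\mathbb C^{d-1}$ let $\Phi=\Phi_a=z+\sum_{j=1}^{d-1}a_jz^{j+1}$. Then
$$c_{j0}(f^\Phi)=(j-n)a_j+\mbox{a polynomial in }a_1,\dots,a_{j-1}.$$
Since $j<n$, the map $A(a)=(c_{j0}(f^\Phi))_{1\le j<d}$ is a homeomorphism of $\mathbb C^{d-1}$. Let $a_\infty$ be its zero. Choose $r$ so that $\Phi_a$ maps $B_{2r}$ univalently into $B_{\tau/2}$ whenever $|a-a_\infty|\le1$.

Green's formula in $B_\tau$ reads
$$\log\frac{\rho_k(z)}{|z|^{2N}}=\mathrm{const}+\log h_k(z)+\eta_k(z)-4\int_{B_\tau}\log|z-x|\,\rho_k(x)dx,$$
with $\eta_k(z)=4\int_{B_\tau}\log|1-z\bar x/\tau^2|\,\rho_k(x)dx$. A change of variable shows that $\rho_{k,a}=|\Phi'|^2\rho_k\circ\Phi$ satisfies (\ref{rep}) with $\psi_{k,a}=(\log h_k)^\Phi+e_{k,a}$, where
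\begin{align*}
e_{k,a}(z)={}&4n\log\Big|\frac{\Phi(z)}z\Big|-4\int_{B_r}\log\Big|\frac{\Phi(z)-\Phi(x)}{z-x}\Big|\,\rho_{k,a}(x)dx\\
&+\eta_k(\Phi(z))-4\int_{B_\tau\setminus\Phi(B_r)}\log|\Phi(z)-x|\,\rho_k(x)dx .
\end{align*}
This function is harmonic in $B_r$ and continuous in $a$. It tends to $0$ in $C^1(\bar B_r)$, uniformly in $a$. Indeed $\rho_k\rightharpoonup n\boldsymbol\delta_0$, and away from the origin $\rho_k$ is bounded and tends to $0$ in $L^1$, hence in $L^3$. So the maps $a\mapsto(c_{j0}(\psi_{k,a}))_j$ converge to $A$ uniformly near $a_\infty$, and (D) gives the lemma. $\Box$

\medskip
We record that $\psi_k$ is bounded in $C^1(\bar B_r)$ and in $C^{\max(d,3)}(B_{r/2})$, and that
\begin{equation}\label{lap}
\Delta\psi_k=|\Phi_k'|^2(\Delta\log H_k)\circ\Phi_k,\qquad4c_{11}(\psi_k)=\Delta\log H_k(0).
\end{equation}

\section{Approximating bubbling solutions by standard bubbles}
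From here to the end of Section 6 we mostly omit the index $k$. Let $L=r/\delta$, $\Omega=B_L$, and
$$\rho(y)=\delta^2\tilde\rho_k(p_ky),\qquad\Psi(y)=\psi_k(p_ky)-\psi_k(0).$$
By (\ref{rep}),
\begin{equation}\label{rho}
\rho=|y|^{2N}e^{w+\Psi},\qquad w(y)=\mathrm{const}-4\int_\Omega\log|y-x|\,\rho(x)dx .
\end{equation}
As $\Phi_k=z+O(z^2)$ uniformly, Theorem B gives $\int_\Omega\rho\to n$, $\rho\rightharpoonup\sum_l\boldsymbol\delta_{\omega^l}$, and $w\to-\infty$ locally uniformly away from the $\omega^l$. Let $r_0=1/(4n)$ and let $Q_l$ be a maximum point of $w$ in $B(\omega^l,r_0)$, so that $Q_l\to\omega^l$. After multiplying $p_k$ by a factor $1+o(1)$ we may assume $Q_0=1$.

We have $|\Psi|\le C$ and $|\nabla\Psi|\le C\delta$ in $\Omega$. Taylor's formula gives
\begin{equation}\label{taylor}
\Psi=\sum_{1\le a+b<d}\gamma_{ab}\,y^a\bar y^b+R,\qquad|R|+|y||\nabla R|\le C\delta^d|y|^d\quad\mbox{in }\Omega,
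\end{equation}
where $\gamma_{ab}=c_{ab}(\psi_k)p_k^a\bar p_k^{\,b}$. The size of $\Psi$ is measured by
$$m(t)=\sum_{1\le a+b<d}|\gamma_{ab}|t^{a+b}+\delta^dt^d,\qquad m=m(1).$$
Thus $|\Psi|+|y||\nabla\Psi|\le Cm(|y|)\le Cm\,(1+|y|)^n$. By (\ref{normal}), $m\le C\delta^2$.

Define $\epsilon_l$ by $\pi\epsilon_l^2=e^{-w(Q_l)}$, and set
$$\epsilon=\epsilon_0,\qquad U_a(X)=\frac{a^2}{\pi(a^2+|X|^2)^2}.$$
By (\ref{rho}), $\nabla w$ is bounded on compact sets that avoid the $\omega^l$. So in $B(\omega^l,r_0)$ the function $w$ solves $\Delta w+8\pi|y|^{2N}e^\Psi e^w=0$, with a positive coefficient bounded in $C^1$, a single blowup point and bounded boundary oscillation. In this situation the estimate of Li \cite{li} and the classification of Chen--Li \cite{chen-li} give
\begin{equation}\label{li}
\begin{aligned}
&|w(y)-\log U_{\epsilon_l}(y-Q_l)|\le C\quad\mbox{in }B(\omega^l,r_0),\\
&w(Q_l+\epsilon_lX)+2\log\epsilon_l\to\log U_1(X)\quad\mbox{locally uniformly}.
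\end{aligned}
\end{equation}
Comparing values on the circles $\partial B(\omega^l,r_0)$ we see that $\epsilon/C\le\epsilon_l\le C\epsilon$. Also $w=2\log\epsilon+O(1)$ on compact sets that avoid the $\omega^l$.

\begin{lem}\label{lem-poh}
For every smooth $Y:\bar\Omega\to\mathbb C$ with $Y(0)=0$,
\begin{align}\label{poh}
\int_\Omega\Big(\partial Y+\frac{NY}y+Y\partial\Psi\Big)\rho
={}&\iint_{\Omega\times\Omega}\frac{Y(y)-Y(x)}{y-x}\rho(x)\rho(y)\,dxdy\\
&+\frac1{2L}\int_{\partial\Omega}\bar y\,Y\rho\,dS.\nonumber
\end{align}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-poh}:}
Integrate $\partial(Y\rho)$ over $\Omega$, using
\begin{equation}\label{dw}
\partial\rho=\Big(\frac Ny+\partial w+\partial\Psi\Big)\rho,\qquad\partial w(y)=-2\int_\Omega\frac{\rho(x)}{y-x}dx,
\end{equation}
and symmetrize the double integral in $x$ and $y$. $\Box$

\medskip
Put $M_j=\int_\Omega y^j\rho$ and $T_j=\int_\Omega y^{j+1}\partial\Psi\,\rho$. The choice $Y=y^{j+1}$ gives
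\begin{equation}\label{moment}
(j+n)M_j-\sum_{a=0}^jM_aM_{j-a}+T_j=O\Big(L^{j+2}\max_{\partial\Omega}\rho\Big).
\end{equation}

\begin{lem}\label{lem-tail}
For $2\le|y|\le L$,
\begin{equation}\label{tail}
\rho(y)\le C\epsilon^2|y|^{-2n-2},\qquad\Big|\partial w(y)+\frac{2n}y\Big|\le C|y|^{-2}.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-tail}:}
For $\frac54\delta\le|z|\le\tau/2$, the mass of $\rho_k$ in $B(z,|z|/8)$ tends to zero uniformly. Rescale this disk to unit size. The small mass estimate of Brezis--Merle \cite{bm} then bounds the rescaled solution from above at the center, that is, $|z|^2\rho_k(z)\le C$. Hence $|y|^2\rho(y)\le C$ for $\frac32\le|y|\le L$.

Let $|y|\ge2$ and $0<\theta<\frac14$. We split the integral in (\ref{dw}) into $B_{3/2}$, $B(y,\theta|y|)$ and the rest, whose mass is $o(1)$. This gives
$$|y\,\partial w(y)+2n|\le C/|y|+C\theta+o(1)/\theta .$$
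Fix $\theta$ small and integrate along rays from $|y|=2$. For large $k$ we obtain $\rho\le C\epsilon^2|y|^{-2n-3/2}$. In particular $\int_\Omega|x|\rho\le C$. Treating $B(y,|y|/4)$ separately, we deduce
$$\partial w(y)+\frac{2M_0}y=-\frac2y\int_\Omega\frac{x\,\rho(x)}{y-x}dx=O(|y|^{-2}).$$
Moreover $T_0=O(\delta)$, so (\ref{moment}) with $j=0$ gives $M_0=n+O(\delta)$. Since $\delta\le r/|y|$, the second estimate in (\ref{tail}) follows. Another integration along rays gives the first. $\Box$

\section{Vanishing of the non-symmetric part}
For a function $f$ write $f^*(y)=f(\omega y)$, and let $\nu=\rho-\rho^*$. The point of the next estimate is that it contains no error term depending on $\epsilon$ alone.

\begin{prop}\label{prop-sym}
For all $f\in C^2(\bar B_2)$,
$$\Big|\int_{B_2}f\nu\Big|\le Cm\|f\|_{C^2}.$$
Moreover $|\nu(y)|\le Cm(|y|)\,|y|^{-2n-2}$ for $2\le|y|\le L$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-sym}:}
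Let $\zeta=w-w^*$, $Z=\max_{\bar\Omega}|\zeta|$ and $Z_1=\min(1,Z)$. From (\ref{rho}) and the inequality $|e^a-e^b|\le(e^a+e^b)\min(1,|a-b|)$ we have
\begin{equation}\label{nu}
\zeta(y)=-4\int_\Omega\log|y-x|\,\nu(x)dx,\qquad|\nu|\le C(\rho+\rho^*)\big(Z_1+m(|y|)\big).
\end{equation}
With $D(y)=\min_l|y-\omega^l|$ define
$$E=\int_\Omega\min(1,\epsilon^2+D^2)\,|\nu| .$$

\noindent{\bf Step one.} We show that
\begin{equation}\label{step1}
\Big|\int_{B_2}f\nu\Big|\le C(m+E)\|f\|_{C^2}.
\end{equation}
For $0\le j\le2n-1$ take $Y$ supported in $B_3$ and equal to $y^{j+1}$ on $B_2$. Identity (\ref{poh}) holds for $(\rho,\Psi)$ and for $(\rho^*,\Psi^*)$. Its kernel is symmetric, so the difference of the two identities is
$$\int_\Omega\Big(\partial Y+\frac{NY}y\Big)\nu-\iint\frac{Y(y)-Y(x)}{y-x}(\rho+\rho^*)(x)\,\nu(y)\,dxdy=O(m).$$
The kernel is bounded, $\int_{\Omega\setminus B_2}|\nu|\le E$, $\int_{\Omega\setminus B_2}\rho\le C\epsilon^2$ and $\epsilon^2\int_\Omega|\nu|\le E$. So we may restrict all integrals to $B_2$ at the cost of $O(E)$. With $\nu_j=\int_{B_2}y^j\nu$ and $\kappa_j=\int_{B_2}y^j(\rho+\rho^*)$ this gives
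$$(j+n-\kappa_0)\nu_j=\sum_{a=1}^j\kappa_a\nu_{j-a}+O(m+E).$$
The coefficient on the left tends to $j-n$. For the exceptional index we have $\nu_n=0$, because $y^n$ is invariant under the rotation. By induction $\nu_j=O(m+E)$ for $0\le j\le2n-1$.

Hermite interpolation provides holomorphic polynomials $P_1,P_2$ of degree at most $2n-1$, with coefficients $O(\|f\|_{C^1})$, such that $f-P_1-\overline{P_2}$ and its gradient vanish at each $\omega^l$. Then $|f-P_1-\overline{P_2}|\le C\|f\|_{C^2}D^2$ on $B_2$. Since $\nu$ is real, (\ref{step1}) follows.

\medskip
\noindent{\bf Step two.} Let $s=\max_l|Q_l-\omega^l|$. We show that
\begin{equation}\label{step2}
s\le Cm+o(\epsilon),\qquad E\le Cm+C\epsilon^2|\log\epsilon|\,Z_1 .
\end{equation}
Let $\chi_l$ be a fixed cutoff supported in $B(\omega^l,r_0)$ and equal to $1$ near $\omega^l$. The bubble of $\rho^*$ in this disk is centered at $Q_l'=\omega^{-1}Q_{l+1}$. By (\ref{li}) and dominated convergence, both $\int\chi_l(y-Q_l)\rho$ and $\int\chi_l(y-Q_l')\rho^*$ are $o(\epsilon)$. Hence
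$$\int\chi_l(y-Q_l')\,\nu=(1+o(1))(Q_l-Q_l')+o(\epsilon).$$
Since $Q_0=1$, (\ref{step1}) yields $s\le C(m+E)+o(\epsilon)$. On the other hand (\ref{li}), (\ref{tail}) and (\ref{nu}) give
$$E\le C(\epsilon^2|\log\epsilon|+s^2)(Z_1+m).$$
As $s\to0$, these two inequalities imply (\ref{step2}).

\medskip
\noindent{\bf Step three.} We show that $\epsilon Z_1\le Cm$. Together with (\ref{step1}) and (\ref{step2}) this proves the first assertion. Together with (\ref{nu}) and (\ref{tail}) it proves the second.

Suppose that $m=o(\epsilon Z_1)$ along a subsequence. Then $s=o(\epsilon)$ and $m+E=o(\epsilon Z)$. Put $g=\nu/Z$ and $g_l(X)=\epsilon^2(\chi_lg)(\omega^l+\epsilon X)$. By (\ref{li}), (\ref{nu}) and (\ref{step1}),
\begin{equation}\label{gl}
|g_l|\le C(1+|X|)^{-4},\qquad\int g_l=o(\epsilon),\qquad\int Xg_l=o(1).
\end{equation}
Also $|(1-\sum_l\chi_l)g|\le C\epsilon^2(1+|y|)^{-4}$. Because $\int_\Omega g=0$, the kernel in (\ref{nu}) can be replaced by $\log\frac{|y-x|}{1+|y|}$. For $y=\omega^l+\epsilon X$ and $x=\omega^l+\epsilon X'$ this kernel equals
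$$\log\frac{|X-X'|}{1+|X|}+\log\frac{\epsilon+|y-\omega^l|}{1+|y|}.$$
The second term is $O(|\log\epsilon|)$ and does not depend on $x$. For the first we have
$$\int_{\mathbb R^2}\Big|\log\frac{|X-X'|}{1+|X|}\Big|\frac{dX'}{(1+|X'|)^4}\le\frac C{1+|X|}.$$
Therefore, uniformly in $\bar\Omega$,
$$\frac{|\zeta(y)|}Z\le C\sum_l\frac{\epsilon}{\epsilon+|y-\omega^l|}+o(1).$$
So $|\zeta|$ attains its maximum within distance $C\epsilon$ of some $\omega^l$. The functions $\zeta(\omega^l+\epsilon X)/Z$ are bounded, and their Laplacian on compact sets is $-8\pi g_l$. A subsequence converges locally uniformly to a function $\zeta_\infty\not\equiv0$ that tends to $0$ at infinity.

We may assume $\epsilon_l/\epsilon\to a>0$, $\epsilon_{l+1}/\epsilon\to a'>0$ and $Z\to Z_\infty\in[0,\infty]$. Since $s=o(\epsilon)$, (\ref{li}) gives $\zeta(\omega^l+\epsilon X)\to\log(U_a/U_{a'})$.

If $Z_\infty>0$, then $\zeta_\infty$ is a constant multiple of $\log(U_a/U_{a'})$. Such a function tends to $0$ at infinity only if it is identically zero, a contradiction.

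If $Z_\infty=0$, then $a=a'$. From $\nu=\rho^*(e^{\zeta+\Psi-\Psi^*}-1)$ and $m=o(Z)$ we get $g_l\to U_a\zeta_\infty$, so $\Delta\zeta_\infty+8\pi U_a\zeta_\infty=0$. The bounded solutions of this equation are spanned by
$$\frac{a^2-|X|^2}{a^2+|X|^2},\qquad\frac{X_1}{a^2+|X|^2},\qquad\frac{X_2}{a^2+|X|^2}$$
(see \cite{bp}). The decay of $\zeta_\infty$ excludes the first function. By (\ref{gl}), $\int XU_a\zeta_\infty=0$, which excludes the other two. This contradiction proves Proposition \ref{prop-sym}. $\Box$

\section{Proof of Theorem \ref{thm-rate}}
All our vanishing results come from the following relation.

\begin{prop}\label{prop-main}
If $3\le d\le n$, then
\begin{equation}\label{key}
\sum_{1\le a<d/2}(a+o(1))\,c_{aa}(\psi_k)\,\delta^{2a}=O\big(\delta^d+m^2|\log\delta|\big).
\end{equation}
If $d=n=2$, then $c_{11}(\psi_k)+2c_{20}(\psi_k)\,p_k^2/|p_k|^2\to0$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-main}:}
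By (\ref{tail}), the right side of (\ref{moment}) is $O(\epsilon^2\delta^{2n-j})$, and $T_j=O(m)$ for $0\le j\le N$. For $1\le j\le N$ the coefficient of $M_j$ in (\ref{moment}) is $j+n-2M_0\to j-n\neq0$. By induction $M_j=O(m)$ for these $j$. The cases $j=0$ and $j=n$ now read
$$(n-M_0)M_0+T_0=O(\epsilon^2\delta^{2n}),\qquad2(n-M_0)M_n+T_n=O(m^2+\epsilon^2\delta^n).$$
We eliminate $n-M_0$. With $\beta=2M_n/M_0$, which tends to $2$, we obtain
\begin{equation}\label{comb}
\int_\Omega(y^n-\beta)\,y\,\partial\Psi\,\rho=O(m^2+\epsilon^2\delta^n).
\end{equation}
Insert (\ref{taylor}) into (\ref{comb}). There are three kinds of terms.

\emph{Terms with $a=b$.} Since $2a<n$, (\ref{tail}) and $\rho\rightharpoonup\sum_l\boldsymbol\delta_{\omega^l}$ give
$$a\gamma_{aa}\int_\Omega(y^n-\beta)|y|^{2a}\rho=-(n+o(1))\,a\,c_{aa}(\psi_k)\delta^{2a}.$$

\emph{Terms with $a\ne b$.} For $F=(y^n-\beta)y^a\bar y^b$, a rotation of the variable shows that
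$$\int_\Omega F\nu=(1-\omega^{b-a})\int_\Omega F\rho .$$
Here $\omega^{b-a}\ne1$ because $0<|a-b|<n$. By Proposition \ref{prop-sym} these terms contribute at most
$$Cm^2+C\int_2^Lm(t)^2\,t^{-n-1}dt\le C\big(m^2|\log\delta|+\delta^n\big).$$
In the last inequality a term of $m(t)$ of degree $j$ is bounded by $m\,t^{n/2}$ if $j\le n/2$, and by $C(\delta t)^j$ if $j>n/2$.

\emph{The remainder.} Let $\chi$ be a cutoff supported in $B_4$ and equal to $1$ on $B_3$. Directly from (\ref{tail}), $\int(1-\chi)y\,\partial R\,\rho=O(\epsilon^2\delta^d)$. By (\ref{dw}) and (\ref{tail}), for $|y|\ge2$,
$$|\partial(y^{n+1}\rho)|=|y|^{n+1}\rho\,\Big|\frac{2n}y+\partial w+\partial\Psi\Big|\le C\epsilon^2|y|^{-n-1}\big(|y|^{-2}+\delta\big).$$
We integrate by parts and use $|R|\le C\delta^d|y|^n$ in this region. The boundary term and the term with $\partial\chi$ are $O(\epsilon^2\delta^d)$, so
$$\Big|\int_\Omega(1-\chi)y^{n+1}\partial R\,\rho\Big|\le C\epsilon^2\delta^d\Big(1+\int_3^L(t^{-2}+\delta)dt\Big)\le C\epsilon^2\delta^d .$$
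Thus the remainder contributes
\begin{equation}\label{rem}
\int\chi\,(y^n-\beta)\,y\,\partial R\,\rho+O(\epsilon^2\delta^d).
\end{equation}
This is $O(\delta^d)$, and (\ref{key}) follows.

If $d=n=2$, then $\Psi=R$ and $m=\delta^2$ by (\ref{normal}). So (\ref{rem}) is $o(\delta^2)$ by (\ref{comb}). The $C^3$ bound on $\psi_k$ gives
$$y\,\partial R=2c_{20}(\psi_k)p_k^2y^2+c_{11}(\psi_k)\delta^2|y|^2+O(\delta^3)\quad\mbox{in }B_4 .$$
Since $\rho\rightharpoonup\boldsymbol\delta_1+\boldsymbol\delta_{-1}$, the second assertion follows. $\Box$

\medskip
\noindent{\bf Proof of (i)--(iii) in Theorem \ref{thm-rate}:}
Recall from (\ref{lap}) that $4c_{11}(\psi_k)=\Delta\log H_k(0)$.

For (i) take $d=3$. Since $m\le C\delta^2$, (\ref{key}) gives $c_{11}(\psi_k)=O(\delta)$.

For (ii) take $d=4$. Now (\ref{key}) first gives $c_{11}(\psi_k)=O(\delta^2|\log\delta|)$. Since $c_{10}(\psi_k)=c_{20}(\psi_k)=0$, it follows that $m\le C\delta^3$. A second use of (\ref{key}) gives $c_{11}(\psi_k)=O(\delta^2)$.

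For (iii) take $d=2$, and write $f=\log h_k$ and $\Phi_k=z+az^2$. Then
$$c_{10}(f^{\Phi_k})=c_{10}(f)-a,\qquad c_{20}(f^{\Phi_k})=c_{20}(f)+a\,c_{10}(f)-\tfrac12a^2 .$$
By Lemma \ref{lem-coord}, $a=c_{10}(f)+o(1)$, and therefore
$$2c_{20}(\psi_k)=2c_{20}(f)+c_{10}(f)^2+o(1)=\frac{\partial^2h_k(0)}{h_k(0)}+o(1).$$
The second assertion of Proposition \ref{prop-main} is now (iii). $\Box$

\medskip
This also proves the necessity of the condition in Theorem \ref{thm-limit}.

\section{Vanishing of higher derivatives}
In this section $d=n\ge3$. If $\Phi=z+O(z^2)$ is holomorphic and $[\Phi^i]_a$ denotes the coefficient of $z^a$ in the $i$-th power of $\Phi$, then
\begin{equation}\label{transf}
c_{ab}(f\circ\Phi)=\sum_{i=1}^a\sum_{j=1}^bc_{ij}(f)\,[\Phi^i]_a\overline{[\Phi^j]_b},\qquad a,b\ge1 .
\end{equation}
These mixed coefficients do not change when a harmonic function is added. Note also that $c_{ba}(f)=\overline{c_{ab}(f)}$ for real $f$, and $\Delta^qf(0)=4^q(q!)^2c_{qq}(f)$.

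\medskip
\noindent{\bf Proof of necessity in Theorem \ref{thm-fixed}:}
Let $f=\log H$, and suppose that $q\le N/2$ is the smallest integer for which (\ref{Pq}) fails. Then $c_{qq}(f)\ne0$, and all other $c_{ab}(f)$ with $1\le a,b\le q$ vanish. By (\ref{transf}), $c_{ab}(\psi_k)=c_{ab}(f)$ in this range.

In view of (\ref{normal}), each nonzero $\gamma_{ab}$ has $a=b=q$ or $a+b\ge q+2$. Hence $m\le C\delta^{q+1}$, and (\ref{key}) becomes
$$(q+o(1))\,c_{qq}(f)\,\delta^{2q}=O\big(\delta^n+\delta^{2q+2}|\log\delta|\big).$$
This is impossible because $2q<n$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-sign}:}
Let $P=\Psi-R$. By (\ref{normal}) all monomials of $P$ are mixed, so equivalence of norms gives $m\le C\int_{B_1}|\Delta P|+\delta^n$. In $B_1$ we have $\Delta P=\Delta\Psi+O(\delta^n)$, and $\Delta\Psi$ has one sign by (\ref{lap}). Therefore, by (\ref{key}),
$$\int_{B_1}|\Delta P|\le\Big|\int_{B_1}\Delta P\Big|+C\delta^n=4\pi\Big|\sum_aa\gamma_{aa}\Big|+C\delta^n\le o(m)+C\delta^n .$$
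Hence $m\le C\delta^n$. This says that $|D^\alpha\Delta\psi_k(0)|\le C\delta^{n-2-|\alpha|}$ for $|\alpha|\le n-3$. By (\ref{lap}) and the chain rule the same bounds hold for $\Delta\log H_k$. $\Box$

\section{Construction of non-simple blowup solutions}
For a real function $f$ and distinct nonzero points $\xi_0,\dots,\xi_N$ let
$$\mathcal F_f(\xi)=\sum_l\big(2N\log|\xi_l|+f(\xi_l)\big)-2\sum_{l\ne l'}\log|\xi_l-\xi_{l'}| .$$
We call $\xi$ \emph{balanced} for $f$ if it is a critical point of $\mathcal F_f$, that is, if
\begin{equation}\label{bal}
\mathcal B_l(f,\xi):=\frac N{\xi_l}-\sum_{l'\ne l}\frac2{\xi_l-\xi_{l'}}+\partial f(\xi_l)=0\quad\mbox{for all }l .
\end{equation}
A sequence $\xi^k$ is \emph{collapsing} if $\xi_l^k/p_k\to\omega^l$ for some $0\ne p_k\to0$.

We use the existence theorem of Esposito--Grossi--Pistoia \cite{egp} (see also \cite{bp,dkm}) for bubbles at regular points. For a disk it takes the following form.

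\medskip
\emph{Theorem C: Let $f\in C^\infty(\bar B_\tau)$, and let $\xi$, with distinct $\xi_l\in B_\tau\setminus\{0\}$, be a nondegenerate critical point of
\begin{equation}\label{ham}
\mathcal F_f(\xi)+2\sum_{l,l'}\log|1-\xi_l\bar\xi_{l'}/\tau^2| .
\end{equation}
Then along a sequence $\lambda\to0^+$ there are solutions of $\Delta v+\lambda|x|^{2N}e^fe^v=0$ in $B_\tau$, $v=0$ on $\partial B_\tau$, with $\lambda|x|^{2N}e^fe^v\rightharpoonup8\pi\sum_l\boldsymbol\delta_{\xi_l}$. They are uniformly bounded outside any neighborhood of the points $\xi_l$.}

\begin{lem}\label{lem-real}
Let $f_k\in C^\infty(\bar B_\tau)$ be bounded in $C^3$, and let $\xi^k$ be collapsing and balanced for $f_k$. Then there are harmonic functions $e_k\to0$ in $C^\infty(\bar B_\tau)$ and a non-simple blowup sequence with $H_k=e^{f_k+e_k}$, $u_k$ constant on $\partial B_\tau$, and $\delta_k/|\xi_0^k|\to1$.
\end{lem}

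\noindent{\bf Proof of Lemma \ref{lem-real}:}
Let $P_k$ be the polynomial with $P_k(0)=0$ and $P_k'=\prod_l(z-\xi_l^k)$. Set
$$e_k(z)=-4\sum_l\log|1-z\bar\xi_l^k/\tau^2|+t\Re P_k(z).$$
For every real $t$, $\xi^k$ is a critical point of (\ref{ham}) with $f=f_k+e_k$. The Hessian there has the form $A+tB$. The matrix $B$ is block diagonal with blocks $D^2\Re P_k(\xi_l^k)$, and it is invertible because $P_k''(\xi_l^k)\ne0$. So the critical point is nondegenerate for all but finitely many $t$. Fix such a $t\in(0,1/k)$.

For each fixed large $k$ apply Theorem C and put $u_k=v+\log\lambda$. Take $\lambda$ so small that $u_k\le-k$ outside the disks $B(\xi_l^k,|\xi_0^k|/k)$, and the integral of $|x|^{2N}H_ke^{u_k}$ over each of them is within $1/k$ of $8\pi$. Then (\ref{ass-1}) and (\ref{ass-2}) hold, and $\delta_k/|\xi_0^k|\to1$. The maximum of $|x|^{2n}e^{u_k}$ over these disks is at least $k^2/C$, which gives (\ref{non-simple}). $\Box$

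\medskip
\noindent{\bf Proof of sharpness in Theorem \ref{thm-rate}:}
For the polygon $\xi_l=\delta\omega^l$ the first two terms of (\ref{bal}) cancel. So it is balanced for every $f$ whose gradient vanishes at its vertices. Let $\chi\in C_c^\infty(B_{1/2})$ satisfy $\Delta\chi(0)=1$. We apply Lemma \ref{lem-real}, with $\delta\to0$, to
$$\begin{array}{lll}
f=\delta^3\chi(z/\delta)&(N\ge2),&\Delta f(0)=\delta,\\[2pt]
f=2\Re z^3-3\delta|z|^2\quad&(N=2),\quad&\Delta f(0)=-12\delta,\\[2pt]
f=(|z|^2-\delta^2)^2&(N\ge3),&\Delta f(0)=-8\delta^2 .
\end{array}$$
This completes the proof of Theorem \ref{thm-rate}. $\Box$

\medskip
For general $f$ we reduce (\ref{bal}) to one complex equation.

\begin{lem}\label{lem-red}
Let $f$ be smooth and real near $0$. For small $p\in\mathbb C$ there are smooth functions $y_l(p)=\omega^l+O(|p|)$ and a smooth real function $J_f(p)$ with the following properties.
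\begin{enumerate}
\item[(a)] If $p\ne0$ and $\partial J_f(p)=0$, then $(p\,y_l(p))_l$ is balanced for $f$.
\item[(b)] There are $I_j(f)\in\mathbb R$ and $K(f)\in\mathbb C$ such that
$$p\,\partial J_f(p)=\sum_{1\le j\le n/2}jI_j(f)|p|^{2j}+nK(f)p^n+O(|p|^{n+1}).$$
\item[(c)] If $1\le i\le j$, $f=f(0)+O(|z|^i)$ and $g=O(|z|^j)$ is smooth and real, then
$$J_{f+g}(p)=J_f(p)+\sum_lg(p\omega^l)+O(|p|^{i+j}).$$
\end{enumerate}
If $f$ depends smoothly on finitely many parameters, so do these objects, and the estimates are locally uniform in the parameters.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-red}:}
Write $y_l=\omega^le^{\sigma_l}$ with $\sigma\in S=\{\sigma\in\mathbb C^n:\sum_l\sigma_l=0\}$. The function $\mathcal F_0$ is invariant under complex dilations, so
\begin{equation}\label{red}
\mathcal F_f(py)=\mathcal F_0(y)+\sum_lf(py_l).
\end{equation}
The right side is smooth at $p=0$ too. Near $\sigma=0$, $\mathcal F_0(y)$ is twice the real part of a holomorphic function of $\sigma$, whose gradient has components $N-2\sum_{l'\ne l}y_l/(y_l-y_{l'})$. This gradient vanishes at $\sigma=0$, and its linearization there is
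$$\sigma\mapsto\Big(-2\sum_{l'\ne l}\frac{\sigma_l-\sigma_{l'}}{|\omega^l-\omega^{l'}|^2}\Big)_l ,$$
which is invertible on $S$. By the implicit function theorem, (\ref{red}) has a unique small critical point $\sigma(p)\in S$. Let $J_f(p)$ be the critical value.

For $p\ne0$ the pair $(p,\sigma)$ is a local coordinate system for $\xi$, which gives (a). Relabeling the points cyclically shows that $J_f(\omega p)=J_f(p)$. So the Taylor polynomial of $J_f$ of degree $n$ has the form
$$J_f(0)+\sum_{1\le j\le n/2}I_j|p|^{2j}+2\Re(Kp^n),$$
which gives (b). In (c), the critical point for $f+tg$, $0\le t\le1$, is $O(|p|^i)$. Hence
$$\frac d{dt}J_{f+tg}(p)=\sum_lg(py_l)=\sum_lg(p\omega^l)+O(|p|^{i+j}),$$
and we integrate in $t$. $\Box$

\medskip
We need three consequences. First, by (c), for $\beta\in\mathbb C$,
\begin{equation}\label{K}
K(f+2\Re(\beta z^n))=K(f)+n\beta,\qquad I_j(f+2\Re(\beta z^n))=I_j(f).
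\end{equation}
Second, let $f_1=f(0)+2\Re(cz)$ with $c=c_{10}(f)$. For $f_1$ the map $\sigma(p)$ is holomorphic, so $J_{f_1}$ is harmonic and $I_1(f_1)=0$. Applying (c) to $f_1$ and $g=f-f_1$ gives
\begin{equation}\label{I1}
I_1(f)=n\,c_{11}(f).
\end{equation}
Third, let $n=2$ and $\sigma_0=-\sigma_1=\sigma$. For $f_1$, (\ref{red}) equals $-4\log|\cosh\sigma|+4\Re(cp\sinh\sigma)$ up to a constant. The critical value of this expression is $2\Re(c^2p^2)+O(|p|^3)$. So (c) gives
\begin{equation}\label{K2}
K(f)=c_{10}(f)^2+2c_{20}(f)=e^{-f(0)}\partial^2(e^f)(0)\qquad(n=2).
\end{equation}

\noindent{\bf Proof of sufficiency in Theorem \ref{thm-limit}:}
Let $f=\log h$. If $N\ge2$, choose $\theta$ so that $K(f)e^{in\theta}$ is real. If $N=1$, the hypothesis and (\ref{K2}) allow us to choose $\theta$ with $K(f)e^{2i\theta}=-c_{11}(f)$. For $t,s\in\mathbb R$ put
$$f_{t,s}=f+t|z|^2+2\Re(ise^{-in\theta}z^n),\qquad p=\delta e^{i\theta},\qquad W=p\,\partial J_{f_{t,s}}(p).$$
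By (b) and (\ref{K})--(\ref{K2}), as $\delta\to0$,
$$\big(\delta^{-2}\Re W,\ \delta^{-n}\Im W\big)\to\big(nt,\ n^2s+\ell(t)\big)$$
locally uniformly, where $\ell$ is continuous and $\ell(0)=0$. The limit is a homeomorphism of $\mathbb R^2$ fixing the origin. By (D), $W=0$ at some $(t_\delta,s_\delta)\to0$. By (a) we obtain collapsing configurations that are balanced for $f_{t_\delta,s_\delta}$, and Lemma \ref{lem-real} finishes the proof. $\Box$

\medskip
\noindent{\bf Proof of sufficiency in Theorem \ref{thm-fixed}:}
Let $f=\log H$. For a polynomial $\Phi=z+O(z^2)$ and $\beta\in\mathbb C$ put
$$g=f\circ\Phi-f(0)-2\Re\sum_{j=1}^Nc_{j0}(f\circ\Phi)z^j+2\Re(\beta z^n),\qquad W=\delta\,\partial J_g(\delta).$$

\noindent{\bf Step one.} For small $\delta>0$ we find $\Phi$ and $\beta$, with bounded coefficients, such that $W=0$.

Suppose first that $c_{ab}(f)=0$ for all $1\le b<a\le q$, where $q=\lfloor N/2\rfloor$. By (\ref{Pq}), $c_{ab}(f)=0$ for all $1\le a,b\le q$. Take $\Phi=z$. Then $g=O(|z|^{q+1})$. Comparing with the zero function in (c), with $i=j=q+1$, we find $I_j(g)=0$ whenever $2j<n$. By (b) and (\ref{K}), $\delta^{-n}W\to\mathrm{const}+n^2\beta$ locally uniformly in $\beta$, and (D) applies.

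Otherwise let $q\le N/2$ be the smallest integer such that $c_{qb}(f)\ne0$ for some $1\le b<q$, and take the smallest such $b$. By (\ref{Pq}), $c_{ij}(f)=0$ for $1\le i,j<q$. For $t,s\in\mathbb R$ take
$$\Phi=z+t\,c_{qb}(f)\,z^{q-b+1},\qquad\beta=is .$$
Then $[\Phi^b]_q=bt\,c_{qb}(f)$, and $[\Phi^j]_q=0$ for $b<j<q$. So (\ref{transf}) gives $c_{ij}(g)=0$ for $1\le i,j<q$, and
$$c_{qq}(g)=c_{qq}(f)+2bt\,|c_{qb}(f)|^2 .$$
Again $g=O(|z|^{q+1})$, and (c) gives $I_j(g)=0$ for $j<q$ and $I_q(g)=n\,c_{qq}(g)$. Since $2q<n$,
$$\big(\delta^{-2q}\Re W,\ \delta^{-n}\Im W\big)\to\Big(nq\big(c_{qq}(f)+2bt|c_{qb}(f)|^2\big),\ n^2s+\ell(t)\Big)$$
locally uniformly, with $\ell$ continuous. The limit is a homeomorphism of $\mathbb R^2$, and (D) applies.

\medskip
\noindent{\bf Step two.} We return to the original coordinate. By step one and (a) there are collapsing configurations $\eta$ that are balanced for $g$. The maps $\Phi$ are univalent on a fixed disk, and the configurations $\xi_l=\Phi(\eta_l)$ are collapsing as well. Define
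$$\Lambda=\partial(f\circ\Phi-g)+\frac d{dz}\Big(N\log\frac{\Phi(z)}z+\log\Phi'(z)-2\sum_{l'}\log\frac{\Phi(z)-\Phi(\eta_{l'})}{z-\eta_{l'}}\Big).$$
This function is holomorphic and bounded on a fixed disk, uniformly in $\delta$. At $z=\eta_l$ the derivative of the term $l'=l$ cancels that of $\log\Phi'$. Therefore
$$\Lambda(\eta_l)=\Phi'(\eta_l)\mathcal B_l(f,\xi)-\mathcal B_l(g,\eta)=\Phi'(\eta_l)\mathcal B_l(f,\xi).$$
Let $P$ be the polynomial of degree at most $n$ with $P(0)=0$ whose derivative agrees with $-(\Lambda/\Phi')\circ\Phi^{-1}$ at the points $\xi_l$. Hermite's contour formula on a fixed circle shows that the coefficients of $P$ stay bounded as $\delta\to0$. By construction $\xi$ is balanced for $f+2\Re P$.

Along a sequence $\delta\to0$, Lemma \ref{lem-real} now gives a non-simple blowup sequence $u_k$ with coefficients $H\exp(2\Re P_k+e_k)$. The functions $2\Re P_k+e_k$ are harmonic and uniformly bounded on $\bar B_\tau$. Hence $u_k+2\Re P_k+e_k$ is a non-simple blowup sequence with coefficient $H$. $\Box$

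\section{Appendix}
We verify the properties of (\ref{example}). The rational function
$$F(x)=\delta^{-n-1}\Big(\frac{x^n}{(1-ax)^n}-\delta^n\Big)$$
has degree $n$ and derivative $n\delta^{-n-1}x^N(1-ax)^{-n-1}$. Hence
$$|x|^{2N}e^u=\frac{8|F'|^2}{(1+|F|^2)^2}.$$
By Liouville's formula $\Delta u+|x|^{2N}e^u=0$ in $B_1$, and the total mass is at most $8\pi n$. As $\delta\to0$,
$$u-\log(8n^2\delta^{2n+2})\to2N\log|1-ax|-4n\log|x|$$
uniformly on compact subsets of $\bar B_1\setminus\{0\}$. This gives (\ref{ass-1}), (\ref{ass-2}) and $\phi_k\to2N\log|1-ax|$. At $x=\delta/(1+a\delta)$ we have $u+2n\log|x|=-2\log\delta+O(1)$, so (\ref{non-simple}) holds. Finally,
$$\partial\log h_k(0)\to-Na\ne0,\qquad\partial^2\log h_k(0)\to-Na^2\ne0 .$$
For $N=1$ the limit $h=|1-ax|^2$ has $\partial^2h=0$ and $\Delta\log h=0$, in agreement with Theorem \ref{thm-rate}(iii).

\end{document}
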